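\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\spec}{\mathop{\mathrm{spec}}\nolimits}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Stability of Gap Solitons in Periodic Media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a sharp stability criterion for gap solitons of the defocusing periodic nonlinear Schr\"odinger equation, in any dimension and at any amplitude. Suppose that the frequency is no farther from the bottom of the spectrum than from the upper edge of the gap. Then ground states have no oscillatory instabilities, and a nondegenerate ground state is spectrally stable if and only if its mass has nonnegative derivative with respect to the frequency. The frequency bound is optimal. For the cubic equation, stable gap solitons exist whenever the gap is more than three times as wide as the spectrum below it. We also obtain spectrally stable gap solitons of the full Maxwell equations in layered media.
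\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

This paper is about the stability of standing waves of
\begin{equation}\label{nls}
i\psi_t=-\Delta\psi+V(x)\psi+\sigma\chi(x)|\psi|^{p-2}\psi,\qquad x\in\R^N,
\end{equation}
with periodic coefficients. The equation is defocusing if $\sigma=1$ and focusing if $\sigma=-1$. Put $H=-\Delta+V$. A standing wave $\psi=e^{-i\omega t}u(x)$, with real $u\in H^1(\R^N)\setminus\{0\}$, satisfies
\begin{equation}\label{st}
Hu+\sigma\chi|u|^{p-2}u=\omega u .
\end{equation}
It is a {\em gap soliton} if $\omega$ lies in a finite gap of the spectrum of $H$. Such waves describe light in photonic lattices and condensates in optical lattices. They have been observed in condensates with repulsive interaction \cite{Ei}, which is the defocusing case.

Existence is well understood \cite{AL,TW,KS,Pa,SW}. In particular, Pankov \cite{Pa} showed that every gap frequency carries a ground state, and that solutions of (\ref{st}) are bounded and decay exponentially. Much less is known about which of these solutions are stable. Below the spectrum, the stability of ground states is decided by the slope of the mass, as predicted by Vakhitov and Kolokolov \cite{VK,Sh,We,GSS}, and there are index criteria for instability \cite{Jo,Gr}. That theory needs a finite Morse index. In a gap the energy has infinitely many directions of each sign, and modes of opposite sign can collide and produce complex eigenvalues \cite{BPZ,PSK}.

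For equation (\ref{nls}) the evidence for stability has been numerical or asymptotic \cite{HOM,PSK,KZA}. Sakaguchi and Malomed \cite{SM} proposed the ``anti-Vakhitov--Kolokolov'' rule that stable defocusing gap solitons have mass increasing with the frequency. Kizin, Zezyulin and Alfimov \cite{KZA} conjectured, from Evans function computations, that the fundamental solitons of a cosine lattice are stable in the lower part of the first gap. They found oscillatory instabilities in the upper part. Rigorous results include instability in some one-dimensional structures \cite{MSJ} and several theorems on the related nonlinear Dirac equation, where stability is known at small amplitude \cite{BC} or by integrability \cite{PS}; see also \cite{BCS}. We know of no earlier proof of a stability criterion for gap solitons of (\ref{nls}) at finite amplitude.

Our assumptions are as follows.
\begin{description}
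\item[$(i)$] {\em $V,\chi\in L^\infty(\R^N)$ are real and periodic with respect to a lattice, and $\mathrm{ess\,inf}\,\chi>0$.}
\item[$(ii)$] {\em $2<p<2N/(N-2)$ if $N\ge3$, and $2<p<\infty$ if $N=1,2$.}
\item[$(iii)$] {\em $(a,b)$ is a finite gap of $\spec H$, and $\omega\in(a,b)$.}
\end{description}
We write
$$
E_0=\inf\spec H,\qquad \omega_*=\frac{E_0+b}{2},\qquad q=\frac p{p-2}.
$$
The {\em mass} of a solution is $M=\int u^2$, and the modulus of its action is $\frac1{2q}\int\chi|u|^p$. As in \cite{Pa}, a {\em ground state} minimizes the latter among all real nontrivial solutions with the given frequency. The minimum is denoted by $d(\omega)$. We call $\omega$ a {\em point of convexity} if there is $c\in\R$ such that $d(w)\ge d(\omega)+c(w-\omega)$ for all $w$ near $\omega$.

Substituting $\psi=e^{-i\omega t}(u+f+ig)$ and linearizing gives $\partial_t(f,g)=A(f,g)$, where
$$
A=\begin{pmatrix}0&L_-\\-L_+&0\end{pmatrix},\qquad
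\begin{array}{l}L_-=H-\omega+\sigma W,\\ L_+=H-\omega+\sigma(p-1)W,\end{array}\qquad W=\chi|u|^{p-2}.
$$
Here $A$ acts in $L^2\times L^2$ with domain $H^2\times H^2$. The soliton is {\em spectrally stable} if $\spec A\subset i\R$. It is {\em nondegenerate} if $L_+$ is invertible. In that case it lies on a $C^1$ branch of solutions, along which
$$
\partial_\omega u=L_+^{-1}u,\qquad M'=2\la L_+^{-1}u,u\ra .
$$

The main results are the next two theorems.

\begin{Theorem}\label{t1}
Let $\sigma=1$ and $a<\omega\le\omega_*$, and let $u$ be a ground state.

(a) $\spec A\subset\R\cup i\R$, so there are no oscillatory instabilities.

(b) If $u$ is nondegenerate, it is spectrally stable if and only if $M'\ge0$.

(c) If $\omega$ is a point of convexity, then $u$ is spectrally stable, whether or not it is nondegenerate.
\end{Theorem}

\begin{Theorem}\label{t2}
Let $\sigma=1$. Assume that either

(a) $b-a>(p-1)(a-E_0)$, or

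(b) $p<2+4/N$ and $b-a>a-E_0$.

\noindent
Then there are $0\le M_0<M_1$ such that every $M\in(M_0,M_1)$ is the mass of a spectrally stable ground state with frequency in $(a,\omega_*)$. These frequencies form a set of positive measure. In case (b) $M_0=0$, and in case (a)
$$
M_0\le\Big(\frac{p(a-E_0)}{b-E_0}\Big)^{2/(p-2)}M_1 .
$$
\end{Theorem}

The hypotheses of Theorem~\ref{t2} involve the medium only through the three numbers $E_0,a,b$. No smallness, symmetry or nondegeneracy is required. As an illustration, for the potential $V=-6\cos2x$ of \cite{KZA} the first gap has $E_0\approx-2.83$, $a\approx-2.79$ and $b\approx2.52$. Theorem~\ref{t1} then covers about the lower half of the gap, while the instabilities computed in \cite{KZA} begin at $\omega\approx1.59$.

The mechanism is the following. For a ground state, minimality keeps the spectrum of $L_-$ out of $(0,b-\omega)$. If $\omega\le\omega_*$, this gives
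$$
L_+\ \ge\ L_-\ \ge\ m^2L_-^{-1}\quad\mbox{on }u^\perp,\qquad m=b-\omega .
$$
Thus the energy becomes nonnegative after a second conserved quadratic form is subtracted. In Krein space language the linearization is definitizable \cite{La}. The use of a second conserved quantity is familiar from integrable equations \cite{PS}; here it is needed only for the linearized flow.

We also prove an instability theorem valid in every gap and for both signs of $\sigma$ (Section~\ref{s2}), nonlinear stability over long times (Section~\ref{s5}), and the optimality of $\omega_*$ (Section~\ref{s6}). Section~\ref{s7} treats the Maxwell equations. Orbital stability for all time is not proved here.

Throughout, $\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $L^2$, and $p'=p/(p-1)$.

\section{An abstract lemma}\label{s1}

\begin{lemma}\label{l1}
Let $m>0$ and $D>0$. Let $\nu$ be a positive measure on $[-m,0)\cup[m,\infty)$ with $\int|s|^{-1}d\nu<\infty$. Then
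$$
\beta(z)=-D-\int\frac{s\,d\nu(s)}{s^2-z},\qquad z\in\C\setminus(0,\infty),
$$
has no nonreal zeros. If $\beta(0)\le0$, it has no negative zeros either.
\end{lemma}

{\em Proof\/}. We have
$$
(m^2-z)\beta(z)=D(z-m^2)+\int\Big(\frac{s(s^2-m^2)}{s^2-z}-s\Big)d\nu(s),
$$
and $s(s^2-m^2)\ge0$ on $[-m,0)\cup[m,\infty)$. Hence the imaginary part of the right side has the same strict sign as $\mathrm{Im}\,z$. Moreover, the right side is strictly increasing on $(-\infty,0]$, so $(m^2-z)\beta(z)<m^2\beta(0)$ for $z<0$. \eproof

\section{The linearized problem}\label{s2}

In this section $u$ is any gap soliton and $\sigma=\pm1$. Put $L=H-\omega$ and $L_\tau=L+\sigma\tau W$, so that $L_-=L_1$ and $L_+=L_{p-1}$. The function $W$ is bounded and vanishes at infinity. Hence $0$ is outside the essential spectrum of each $L_\tau$, and
$$
K=-\sigma W^{1/2}L^{-1}W^{1/2}
$$
is compact and self-adjoint. The map $v\mapsto W^{1/2}v$ is an isomorphism of $\ker L_\tau$ onto $\ker(1-\tau K)$.

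For $z\notin[0,\infty)$ define the compact operator
$$
B(z)=-\sigma(p-2)\,W^{1/2}L_-(L_-^2-z)^{-1}W^{1/2}.
$$
Let $S^{-1}$ be the inverse of $L_-$ on $(\ker L_-)^\perp$, extended by zero. As $z\to0$, $B(z)$ converges in norm to $B(0)=-\sigma(p-2)W^{1/2}S^{-1}W^{1/2}$. Set
$$
\mu(u)=\max\spec B(0).
$$

\begin{lemma}\label{l2}
A number $\lambda\notin i\R$ belongs to $\spec A$ if and only if $1$ is an eigenvalue of $B(-\lambda^2)$. If $\mu(u)>1$, then $A$ has a positive eigenvalue.
\end{lemma}

{\em Proof\/}. The operator $A$ is a relatively compact perturbation of a skew-adjoint operator. So $\lambda\in\spec A$ exactly when $\lambda$ is an eigenvalue. With $z=-\lambda^2$, the equations $\lambda f=L_-g$, $\lambda g=-L_-f-\sigma(p-2)Wf$ are equivalent to
$$
f=-\sigma(p-2)L_-(L_-^2-z)^{-1}Wf,\qquad g=-\sigma(p-2)\lambda(L_-^2-z)^{-1}Wf.
$$
Their nonzero solutions correspond, through $h=W^{1/2}f$, to the nonzero solutions of $B(z)h=h$.

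For $t\ge0$ the operator $B(-t^2)$ is self-adjoint and norm continuous in $t$, and it tends to $0$ as $t\to\infty$. If $\mu(u)>1$, its largest eigenvalue equals $1$ for some $t>0$. \eproof

\begin{lemma}\label{l3}
Assume that $\ker L_-=\C u$.

(a) If $L_\tau$ is not invertible for some $\tau\in(1,p-1)$, then $\mu(u)>1$.

(b) If $L_\tau$ is invertible for all $\tau\in(1,p-1]$, then
$$\mathrm{sign}\,(1-\mu(u))=\mathrm{sign}\,(\sigma M').$$
\end{lemma}

{\em Proof\/}. Let $\tau>1$. The substitution $h=W^{1/2}f$ shows that
\begin{equation}\label{con}
\frac{p-2}{\tau-1}\in\spec B(0)\iff L_\tau f\in\C u\ \mbox{ for some }f\perp u,\ f\ne0.
\end{equation}
Where $L_\tau$ is invertible, this condition says that $\gamma(\tau):=\sigma\la L_\tau^{-1}u,u\ra$ vanishes. By the resolvent identity,
$$
\gamma(\tau)=\sigma\la L^{-1}u,u\ra-\tau\la(1-\tau K)^{-1}y,y\ra,\qquad y=W^{1/2}L^{-1}u .
$$
For $v\in\ker L_\tau$ we have $\la y,W^{1/2}v\ra=-\sigma\tau^{-1}\la u,v\ra$. Thus $\gamma$ has a pole at each $\tau$ for which $\ker L_\tau$ is not orthogonal to $u$. It tends to $+\infty$ on the right of a pole and to $-\infty$ on the left. In particular $\gamma(1+0)=+\infty$ and $y\ne0$. Also $\gamma'(\tau)=-\|(1-\tau K)^{-1}y\|^2<0$.

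Since $\gamma(p-1)=\sigma M'/2$, part (b) follows. For (a), let $\tau_0$ be the first number above $1$ at which $L_\tau$ has a kernel. If that kernel is orthogonal to $u$, then (\ref{con}) holds at $\tau_0$. Otherwise $\gamma$ has a zero in $(1,\tau_0)$. In both cases $\mu(u)>1$. \eproof

The two lemmas give the following version, for infinite Morse index, of the criteria in \cite{VK,Jo,Gr}. The assumption on $\ker L_-$ always holds if $N=1$.

\begin{Theorem}\label{t3}
Let $\sigma=\pm1$, and let $u$ be a gap soliton with $\ker L_-=\C u$. Suppose that $L_\tau$ has a kernel for some $\tau\in(1,p-1)$, or that $u$ is nondegenerate and $\sigma M'<0$. Then $A$ has a positive eigenvalue.
\end{Theorem}

\section{Ground states}\label{s3}

From now on $\sigma=1$. For $w\in(a,b)$ put $G(w)=(w-H)^{-1}$. This operator is bounded from $H^{-1}$ to $H^1$ and is analytic in $w$. Equation (\ref{st}) reads $u=G(\omega)Wu$.

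We use the dual formulation, as in \cite{AL}. On real functions let
$$
T(w)=\chi^{1/p}G(w)\chi^{1/p}:L^{p'}\to L^p,\qquad
\Lambda(w)=\sup_{\|g\|_{p'}=1}\la T(w)g,g\ra .
$$
Then $0<\Lambda(w)<\infty$, because $H$ has spectrum below $w$. For a bounded function $U\ge0$ define
$$
\mathcal C(U)=\frac1{2q}\int\chi^{1-q}U^q .
$$
The next lemma says that a ground state produces the cheapest potential that creates an eigenvalue at $\omega$. This viewpoint goes back to Keller \cite{Ke}.

\begin{lemma}\label{l4}
Ground states exist, and $d=\frac1{2q}\Lambda^{-q}$. The function $d$ is locally semiconcave, that is, $d(w)-Cw^2$ is locally concave for suitable $C$. If $U\ge0$ is bounded and $\mathcal C(U)<\infty$, then
\begin{equation}\label{key}
U^{1/2}G(w)U^{1/2}\le\big(\mathcal C(U)/d(w)\big)^{1/q}.
\end{equation}
In particular, $\mathcal C(U)\ge d(w)$ if $v=G(w)Uv$ has a nonzero solution in $L^2$.
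\end{lemma}

{\em Proof\/}. Ekeland's principle gives unit vectors $g_n\in L^{p'}$ with $Tg_n-\Lambda|g_n|^{p'-2}g_n\to0$ in $L^p$. The functions $v_n=G\chi^{1/p}g_n$ are bounded in $H^1$ and do not tend to $0$ in $L^p$. By Lions' lemma \cite{Li}, after lattice translations a subsequence converges weakly to some $v\ne0$. It also converges in $L^p_{\rm loc}$. Hence $g_n\to g\ne0$ in $L^{p'}_{\rm loc}$, with $\|g\|_{p'}\le1$ and $Tg=\Lambda|g|^{p'-2}g$. Then $\Lambda\|g\|_{p'}^{p'}=\la Tg,g\ra\le\Lambda\|g\|_{p'}^2$, which forces $\|g\|_{p'}=1$. So $g$ is a maximizer, and $u=\Lambda^{-(p-1)/(p-2)}v$ solves (\ref{st}) with $\int\chi|u|^p=\Lambda^{-q}$.

Conversely, for any solution $u$ the function $g=\chi^{1/p'}|u|^{p-2}u$ satisfies
$$\la Tg,g\ra=\|g\|_{p'}^{p'}=\int\chi|u|^p .$$
Therefore $\int\chi|u|^p\ge\Lambda^{-q}$, with equality exactly when $g/\|g\|_{p'}$ is a maximizer. This proves the formula for $d$. It also shows that $d$ is locally an infimum of functions $\frac1{2q}\la T(w)g,g\ra^{-q}$ with uniformly bounded second derivatives. Hence $d$ is locally semiconcave.

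Finally, since $1/p'=1/2+1/(2q)$, H\"older's inequality gives, for real $h$,
$$
\la GU^{1/2}h,U^{1/2}h\ra\le\Lambda\|\chi^{-1/p}U^{1/2}h\|_{p'}^2\le\Lambda\,(2q\,\mathcal C(U))^{1/q}\|h\|^2 .
$$
This is (\ref{key}). \eproof

Estimates like the second one in the next lemma are known from bifurcation theory \cite{HKS}.

\begin{lemma}\label{l5}
The function $d(w)/(w-E_0)^q$ is nondecreasing, so $d$ is strictly increasing. Moreover, $d(w)\le C(w-a)^{q-N/2}$ for $w$ near $a$.
\end{lemma}

{\em Proof\/}. For $s\in\spec H$ the function $(w-E_0)/(w-s)$ is nonincreasing on $(a,b)$. Hence so is $(w-E_0)\Lambda(w)$, and the first claim follows.

Put $\alpha=w-a$. Take a Bloch solution of $H\Psi=a\Psi$ and a real $\zeta\in C_0^\infty\setminus\{0\}$. Let $\zeta_\alpha(x)=\zeta(\alpha^{1/2}x)$ and $v=\zeta_\alpha\Psi$. Then
$$
\la(H-a)v,v\ra=\int|\nabla\zeta_\alpha|^2|\Psi|^2\ge0,\qquad \|(H-a)v\|^2\le C\alpha\|v\|^2 .
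$$
Let $\rho$ be the spectral measure of $H$ at $v/\|v\|$. The second inequality gives $\int_{s\ge b}(1+s-a)\,d\rho\le C\alpha$. The first then gives $\int_{s\le a}(a-s)\,d\rho\le C\alpha$. So $\rho([a-C'\alpha,a])\ge1/2$ for small $\alpha$, and $\la G(w)v,v\ra\ge c\alpha^{-1}\|v\|^2$.

By H\"older's inequality, $\|v\|_{p'}^2\le C\alpha^{-N/(2q)}\|v\|^2$. Testing with the real and imaginary parts of $\chi^{-1/p}v$, we get $\Lambda(w)\ge c\alpha^{-1+N/(2q)}$. \eproof

Now fix a ground state $u$ and put $\phi=W^{1/2}u$. Then
$$
K=W^{1/2}G(\omega)W^{1/2},\qquad K\phi=\phi,\qquad \mathcal C(W)=\frac1{2q}\|\phi\|^2=d(\omega).
$$

\begin{lemma}\label{l6}
(a) $\ker(1-K)=\C\phi$, and $K\le1/(p-1)$ on $\phi^\perp$.

(b) If $\omega<w<b$, then $v=G(w)Wv$ has no nonzero solution in $L^2$.

\noindent
Consequently $\ker L_-=\C u$, the operator $L_\tau$ is invertible for $1<\tau<p-1$, and
\begin{equation}\label{sp}
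\spec L_-\subset[E_0-\omega,0]\cup[b-\omega,\infty).
\end{equation}
\end{lemma}

{\em Proof\/}. If $Kh=h$ with $h$ real, equality holds in the H\"older inequality that gave (\ref{key}). Hence $|h|=c|\phi|$ for some constant $c$. The same applies to $h-c\phi$ and $h+c\phi$. One of these two functions vanishes on a subset of $\{\phi\ne0\}$ of positive measure, and so vanishes identically. Thus $h\in\R\phi$.

Next let $\eta$ be real and bounded, with $\la\eta\phi,\phi\ra=0$. Put $g_s=(1+s\eta)\chi^{1/p'}|u|^{p-2}u$. Using $\Lambda=\|\phi\|^{-2/q}$, we find
\begin{align*}
\la Tg_s,g_s\ra&=\|\phi\|^2+s^2\la K\eta\phi,\eta\phi\ra,\\
\Lambda\|g_s\|_{p'}^2&=\|\phi\|^2+(p'-1)s^2\|\eta\phi\|^2+O(s^3).
\end{align*}
The first quantity does not exceed the second, and $p'-1=1/(p-1)$. The functions $\eta\phi$ are dense among the real elements of $\phi^\perp$ supported in $\{u\ne0\}$, and $K$ annihilates functions supported in $\{u=0\}$. This proves (a).

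A nonzero solution in (b) would give $d(\omega)=\mathcal C(W)\ge d(w)$ by Lemma~\ref{l4}. This contradicts the strict monotonicity of $d$. Finally, (\ref{sp}) follows from (b) and $W\ge0$, since the spectrum of $H+W$ in $(a,b)$ consists of eigenvalues. \eproof

For $w\neq\omega$ near $\omega$ put $R(w)=W^{1/2}(G(w)^{-1}-W)^{-1}W^{1/2}$. Since $G(\omega+E)^{-1}-W=E-L_-$, we have
\begin{equation}\label{lau}
R(\omega+E)=\frac{\la\cdot,\phi\ra\phi}{ME}+\widetilde R(E),\qquad (p-2)\widetilde R(0)=B(0),
\end{equation}
where $\widetilde R$ is analytic at $0$, and real and symmetric for real $E$.

\begin{lemma}\label{l7}
Suppose that $d(w)\ge d(\omega)+c(w-\omega)$ near $\omega$. Then $M=2c$ and $B(0)\le1$.
\end{lemma}

{\em Proof\/}. Let $\eta$ be real and bounded, with $\la\eta\phi,\phi\ra\ne0$. For small real $s$ the implicit function theorem solves
$$
ME=s\la(1-s\eta\widetilde R(E))^{-1}\eta\phi,\phi\ra
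$$
for a real $E=E(s)$, and
$$
ME(s)=s\la\eta\phi,\phi\ra+s^2\la\widetilde R(0)\eta\phi,\eta\phi\ra+O(s^3).
$$
Let $s\ne0$, so that $E\ne0$. Put $w=\omega+E$ and $h=(1-s\eta\widetilde R(E))^{-1}\eta\phi\neq0$. By (\ref{lau}), $h=s\eta R(w)h$. Therefore $v=(G(w)^{-1}-W)^{-1}W^{1/2}h$ is nonzero and solves $v=G(w)W_sv$, where $W_s=(1+s\eta)W$.

Lemma~\ref{l4} now gives $\mathcal C(W_s)\ge d(w)\ge d(\omega)+cE(s)$. On the other hand,
$$
\mathcal C(W_s)=d(\omega)+\frac s2\la\eta\phi,\phi\ra+\frac{s^2}{2(p-2)}\|\eta\phi\|^2+O(s^3).
$$
The terms of first order give $M=2c$. The terms of second order then give $\la B(0)\eta\phi,\eta\phi\ra\le\|\eta\phi\|^2$. We conclude by density, as in Lemma~\ref{l6}. \eproof

\section{Spectral stability}\label{s4}

{\em Proof of Theorem~\ref{t1}\/}. Put $m=b-\omega$. Since $\omega\le\omega_*$, inclusion (\ref{sp}) gives $\spec L_-\subset[-m,0]\cup[m,\infty)$, and $0$ is an isolated point of $\spec L_-$.

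Let $\lambda\in\spec A\setminus i\R$. By Lemma~\ref{l2}, $B(-\lambda^2)h=h$ for some $h\ne0$. Thus $-\lambda^2$ is a zero of
$$
\beta(z)=\la B(z)h,h\ra-\|h\|^2 .
$$
This function has the form required in Lemma~\ref{l1}. Indeed, take $D=\|h\|^2$, and let $\nu$ be $p-2$ times the spectral measure of $L_-$ at $W^{1/2}h$, with the atom at $0$ removed. Hence $\lambda^2$ is real, which proves (a).

If $\mu(u)\le1$, then $\beta(0)\le0$, and Lemma~\ref{l1} excludes real $\lambda$ as well. Together with Lemma~\ref{l2}, this shows that
$$
u\mbox{ is spectrally stable}\iff\mu(u)\le1 .
$$
Part (b) now follows from Lemmas~\ref{l3}(b) and \ref{l6}. Part (c) follows from Lemma~\ref{l7}. \eproof

To find points of convexity we minimize $d$ minus a linear function. The same type of argument gives solutions of prescribed mass for operators with discrete spectrum in \cite{GW}.

\vspace{1ex}
{\em Proof of Theorem~\ref{t2}\/}. In both cases $a<\omega_*<b$. Extend $d$ continuously to $[a,\omega_*]$ by monotonicity; then $d(a)\ge0$. Define
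$$
M_0=2\inf_{a<w<\omega_*}\frac{d(w)}{w-a},\qquad M_1=\frac{2q\,d(\omega_*)}{\omega_*-E_0}.
$$
In case (b) we have $q-N/2>1$, so $M_0=0$ by Lemma~\ref{l5}. In case (a) put $w_0=E_0+\frac p2(a-E_0)$. Then $a<w_0<\omega_*$ and $w_0-a=(w_0-E_0)/q$. By Lemma~\ref{l5},
$$
M_0\le\frac{2q\,d(w_0)}{w_0-E_0}\le\Big(\frac{w_0-E_0}{\omega_*-E_0}\Big)^{q-1}M_1<M_1 .
$$
This is the stated bound.

Let $M_0<M<M_1$, and minimize $F(w)=d(w)-\frac M2(w-a)$ on $[a,\omega_*]$. The minimum is negative because $M>M_0$, so it is not attained at $a$. For $w\le\omega_*$ we have
$$
d(w)\le d(\omega_*)\Big(\frac{w-E_0}{\omega_*-E_0}\Big)^q,
$$
and the derivative of the right side at $\omega_*$ is $M_1/2>M/2$. So the minimum is not attained at $\omega_*$ either. Any minimizer is therefore a point of convexity with $c=M/2$. Its ground states have mass $M$ by Lemma~\ref{l7}, and they are spectrally stable by Theorem~\ref{t1}.

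Let $\Gamma$ be the set of these minimizers as $M$ varies. On $\Gamma$ the semiconcave function $d$ is differentiable, with $d'=M/2$. Adding the minimality inequalities at two points of $\Gamma$ shows that $M$ is nondecreasing on $\Gamma$. By semiconcavity it is then locally Lipschitz there. Its range is an interval, so $\Gamma$ has positive measure. \eproof

\section{Stability over long times}\label{s5}

An unstable soliton can be left in a time of order $\log(1/\delta)$, where $\delta$ is the size of the perturbation. For the stable solitons above we obtain a power of $1/\delta$. We consider solutions in $C(\R;H^1)\cap C^1(\R;H^{-1})$ that conserve mass and energy. The defocusing Cauchy problem is globally well posed in this class \cite{Ca}.

\begin{Theorem}\label{t4}
Let $u$ be a nondegenerate ground state with $a<\omega<\omega_*$ and $M'>0$. Then the linearized flow is bounded on $H^1\times H^1$, uniformly in time, modulo the gauge direction $(0,u)$. Put $\ell=\min(1,p-2)$. There are $C,c>0$ such that, for small $\delta$, the condition $\|\psi(0)-u\|_{H^1}\le\delta$ implies
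$$
\inf_{\theta\in\R}\|\psi(t)-e^{i\theta}u\|_{H^1}\le C\delta\qquad\mbox{for }|t|\le c\,\delta^{-\ell}.
$$
\end{Theorem}

{\em Proof\/}. Let $P$ be the projection onto $u^\perp$, and let $S_\tau=PL_\tau P$ act in $u^\perp$. Write $S_-=S_1$ and $S_+=S_{p-1}$. By Lemmas~\ref{l3} and \ref{l6}, $\mu(u)<1$. So (\ref{con}) shows that the Fredholm operator $S_\tau$ is invertible for $1\le\tau\le p-1$. Since $\partial_\tau S_\tau^{-1}=-S_\tau^{-1}PWPS_\tau^{-1}\le0$, we have $S_+^{-1}\le S_-^{-1}$. Also $S_+\ge S_-$.

For $f_1,g\in H^1\cap u^\perp$ define
$$
Q_0=\la S_+f_1,f_1\ra+\la S_-g,g\ra,\qquad Q_1=\la S_-^{-1}f_1,f_1\ra+\la S_+^{-1}g,g\ra .
$$
Choose $m$ with $\omega-E_0<m<b-\omega$. By (\ref{sp}), $S_--m^2S_-^{-1}\ge c(1+|S_-|)$. Hence
\begin{equation}\label{coer}
Q_0-m^2Q_1\ge c\big(\|f_1\|_{H^1}^2+\|g\|_{H^1}^2\big).
\end{equation}

Since $M'\ne0$, every $f$ can be written as $f=f_1+\alpha\,\partial_\omega u$ with $f_1\perp u$. Under the linearized flow $\alpha$ is constant, $\partial_tf_1=S_-Pg$ and $\partial_tPg=-S_+f_1$. Both $Q_0$ and $Q_1$, evaluated at $(f_1,Pg)$, are conserved. This proves the first claim.

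While $\psi$ is near the orbit of $u$, write $\psi=e^{-i\theta(t)}(u+f+ig)$ with $g\perp u$. The phase is determined by $\la\psi,u\ra$, so it is of class $C^1$. Put $r=\|f+ig\|_{H^1}$. The Taylor remainder of the nonlinearity is $O(r^{1+\ell})$ in $L^{p'}\subset H^{-1}$. Thus, in $H^{-1}$,
\begin{align*}
f_t&=L_-g-(\dot\theta-\omega)g+O(r^{1+\ell}),\\
g_t&=-L_+f+(\dot\theta-\omega)(u+f)+O(r^{1+\ell}).
\end{align*}
Pairing these equations with $u$ gives $\dot\theta-\omega=O(r)$ and $\dot\alpha=O(r^{1+\ell})$. Hence
$$
\partial_tf_1=S_-g+O(r^{1+\ell}),\qquad \partial_tg=-S_+f_1+O(r^{1+\ell}),
$$
and so $\dot Q_1=O(r^{2+\ell})$.

Conservation of mass gives $|\alpha|\le C(\delta+r^2)$. The action $\frac12\la L\psi,\psi\ra+\frac1p\int\chi|\psi|^p$ is also conserved, and $u$ is a critical point of it. Expanding it at $u$ gives $|Q_0|\le C(\delta^2+\alpha^2+r^{2+\ell})$. By (\ref{coer}),
$$
r(t)^2\le C\Big(\delta^2+r(t)^{2+\ell}+\Big|\int_0^tr^{2+\ell}\,dt'\Big|\Big).
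$$
A continuity argument completes the proof. \eproof

\section{Optimality of the frequency bound}\label{s6}

The condition $\omega\le\omega_*$ is the same as $\omega-E_0\le b-\omega$. It cannot be relaxed by any fixed factor.

\begin{Theorem}\label{t5}
Let $N=1$ and $p=4$. For every $\eta>0$ there are $V$, $\chi$, a gap $(a,b)$ and a frequency $\omega\in(a,b)$ such that
$$\omega-E_0<(1+\eta)(b-\omega)$$
and a ground state has an eigenvalue $\lambda\notin\R\cup i\R$.
\end{Theorem}

{\em Proof\/}. Put $K(w)=W^{1/2}G(w)W^{1/2}$. In the variables $W^{1/2}(f\pm ig)$, a number $\lambda=-i\Omega$ with $\mathrm{Im}\,\Omega>0$ is an eigenvalue of $A$ exactly when $1-\mathcal K(\Omega)$ is not invertible, where
$$
\mathcal K(\Omega)=\begin{pmatrix}2K(\omega+\Omega)&K(\omega+\Omega)\\K(\omega-\Omega)&2K(\omega-\Omega)\end{pmatrix}.
$$
We use the operator Rouch\'e theorem \cite{GS} in the following form. Suppose that analytic families of compact operators $F_n$ converge locally uniformly to $F$, and that $1-F$ fails to be invertible at an isolated point. Then $1-F_n$ fails to be invertible at points converging to it.

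{\em Step 1: one cell.} Consider $-d^2/dx^2+tU$ on $J=(0,\pi)$ with Dirichlet conditions. Denote its eigenvalues by $E_1<E_2<\dots$ and its real normalized eigenfunctions by $\varphi_j$. Take $U=-k^2$ on $\{|x-\pi/2|<1/k\}$ and $U=0$ elsewhere.

The analytic function $\Delta(t)=E_1+E_3-2E_2$ equals $2$ at $t=0$. For large $k$ it is negative at $t=1$, since then $E_1\le-ck^2$, $E_2\ge0$ and $E_3\le9$. So $\Delta$ changes sign at some $t_0$. Using the eigenfunctions at $t_0$, put
$$
c_{jl}=\frac{\int\chi\varphi_2^2\varphi_j\varphi_l}{\int\chi\varphi_2^4},\qquad\kappa=2-2c_{11}-2c_{33},
$$
where $\chi$ is bounded, bounded away from zero, and chosen so that $c_{13}\ne0$. For small $\delta>0$ choose $t=t(\delta)\to t_0$ with $\Delta(t)=\kappa\delta$, and let $\omega=E_2+\delta$. Then $(\omega-E_1)/(E_3-\omega)\to1$ as $\delta\to0$.

Let $\Pi_j$ be the projection onto $\varphi_j$. We have $\delta G(\omega)\to\Pi_2$ as operators from $L^1$ to $L^\infty$. The formula $d=\Lambda^{-2}/4$, which also holds on $J$, shows that $\tilde u=\delta^{-1/2}u$ is bounded above and below in $L^4$ for all ground states $u$ on $J$. Since $\tilde u=\delta G(\omega)\chi\tilde u^3$, it follows that $W/\delta\to\chi\varphi_2^2/\int\chi\varphi_2^4$ uniformly.

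Put $\Omega=E_2-E_1+\delta\zeta$. Locally uniformly for $\mathrm{Im}\,\zeta>0$,
$$
\delta G(\omega+\Omega)\to\frac{\Pi_3}{1+\zeta-\kappa},\qquad \delta G(\omega-\Omega)\to\frac{\Pi_1}{1-\zeta}.
$$
So $\mathcal K$ tends to an operator of rank two. This operator has the eigenvalue $1$ exactly when
$$
(1+\zeta-\kappa-2c_{33})(1-\zeta-2c_{11})=c_{13}^2,
$$
that is, at $\zeta=1-2c_{11}+i|c_{13}|$. We can therefore fix $\delta$ so small that $\omega-E_1<(1+\eta)(E_3-\omega)$ and, for every ground state on $J$, $1-\mathcal K$ is singular at an isolated point of the open first quadrant.

{\em Step 2: a periodic medium.} Let $V_n=tU$ on $J$ and $V_n=n$ on $[\pi,2\pi]$. Put $\chi=1$ on $[\pi,2\pi]$, and extend both functions $2\pi$-periodically.

For large $C$, the Floquet fibres of $(H_n+C)^{-1}$ are compact, continuous in the quasimomentum and decreasing in $n$. By monotone convergence of forms and Dini's theorem, they converge in norm, uniformly in the quasimomentum. The limit is the Dirichlet resolvent on $J$, extended by zero. Thus $G_n(w)\to G_\infty(w)$ in norm, where $G_\infty$ is the direct sum of the cell resolvents. In particular $E_0\to E_1$, and $\omega$ lies in a gap whose edges tend to $E_2$ and $E_3$. The operators $G_n(w)$ are uniformly bounded from $H^{-1}$ to $H^1$, hence from $L^1$ to $L^\infty$. By interpolation, $G_n(w)\to G_\infty(w)$ as operators from $L^{4/3}$ to $L^4$, locally uniformly in $w$ off $\{E_1,E_2,\dots\}$.

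Let $\|g\|_{4/3}=1$, and let $g^{(j)}$ be the restrictions of $g$ to the translates of $J$. Writing $\Lambda_J$ for the supremum on one cell, we have
$$
\la T_\infty g,g\ra\le\Lambda_J\sum_j\|g^{(j)}\|_{4/3}^2\le\Lambda_J\max_j\|g^{(j)}\|_{4/3}^{2/3}.
$$
Hence $\Lambda_n\to\Lambda_J$, and after translations the maximizers $g_n$ concentrate on $J$. There $T_\infty$ is compact. The equation $T_ng_n=\Lambda_n|g_n|^{-2/3}g_n$ then shows that a subsequence of ground states $u_n$ converges in $L^4(\R)$ to a ground state on $J$. So $W_n^{1/2}\to W^{1/2}$ in $L^4$, and $\mathcal K_n\to\mathcal K$ locally uniformly. A second application of Rouch\'e's theorem finishes the proof. \eproof

\section{Gap solitons in photonic crystals}\label{s7}

The method also applies to the Maxwell equations, with no envelope approximation and no time averaging. Consider a layered nonmagnetic medium with the instantaneous defocusing Kerr law
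$$
\mathbf D=(\varepsilon(x)-\chi(x)|\mathbf E|^2)\mathbf E .
$$
Here $\varepsilon$ and $\chi$ are bounded periodic functions of $x\in\R$ with positive lower bounds. For transverse fields depending on $x$ and $t$, identify the two components of $\mathbf E$ with a complex function $\mathcal E$. The Maxwell equations become
$$
\partial_t^2\big[(\varepsilon-\chi|\mathcal E|^2)\mathcal E\big]=\partial_x^2\mathcal E .
$$
A circularly polarized wave $\mathcal E=e^{-i\omega t}u(x)$, with real $u\in H^1$, is an exact solution if
$$
-u''=\omega^2(\varepsilon-W)u,\qquad W=\chi u^2 .
$$

Let $(\omega_-,\omega_+)$ be a band gap. This means that $(\omega_-^2,\omega_+^2)$ is a finite gap of $\mathcal H=-\varepsilon^{-1/2}\partial_x^2\varepsilon^{-1/2}$. A ground state minimizes $\frac14\int\chi u^4$ among nontrivial solutions, and $d(\omega)$ again denotes the minimum. We assume
\begin{equation}\label{hyp}
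3\chi u^2<\varepsilon\quad\mbox{a.e.},
\end{equation}
which is the condition for the equation to be hyperbolic at the soliton. Put $\varrho=\varepsilon-W$. Perturbations $e^{-i\omega t}(e^{-i\Omega t}v_1+e^{i\bar\Omega t}\bar v_2)$ satisfy the linearized system
\begin{equation}\label{mx}
\begin{split}
-v_1''&=(\omega+\Omega)^2\big(\varrho v_1-W(v_1+v_2)\big),\\
-v_2''&=(\omega-\Omega)^2\big(\varrho v_2-W(v_1+v_2)\big).
\end{split}
\end{equation}
For nonreal $\Omega$ this system is Fredholm of index zero. So the soliton is spectrally stable when (\ref{mx}) has no nonzero $H^2$ solution with $\Omega\notin\R$.

\begin{Theorem}\label{t6}
Let $\omega_-<\omega\le\omega_+/2$, and let $u$ be a ground state satisfying (\ref{hyp}). Then (\ref{mx}) has no nonzero $H^2$ solution with $\Omega^2\notin\R$. If $\omega$ is a point of convexity of $d$, then $u$ is spectrally stable.

If $\omega_+>2\omega_-$, then in every interval $(\omega_-,\omega_1)$ spectrally stable gap solitons exist for a set of frequencies of positive measure.
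\end{Theorem}

{\em Proof\/}. The stationary equation is $u=G(\omega)Wu$, where now
$$
G(w)=w^2(w^2\varepsilon+\partial_x^2)^{-1}=\varepsilon^{-1/2}\frac{w^2}{w^2-\mathcal H}\,\varepsilon^{-1/2}.
$$
In the gap this operator is real, symmetric, bounded from $H^{-1}$ to $H^1$, analytic in $w$, and not negative semidefinite. It commutes with lattice translations. The proof of Lemma~\ref{l4} uses nothing else, so that lemma holds with $p=4$.

Since $\mathcal H$ is nonnegative and injective, $G(w)$ is strictly decreasing in $w$. Evaluating at a maximizer shows that $d$ is strictly increasing. So parts (a) and (b) of Lemma~\ref{l6} hold too.

Put $\mathcal M=(-\varrho^{-1/2}\partial_x^2\varrho^{-1/2})^{1/2}$. The operators $\mathcal M^2$ and $\mathcal H$ have the same essential spectrum. By Lemma~\ref{l6}, $\omega$ is a simple isolated eigenvalue of $\mathcal M$, and $\spec\mathcal M\subset[0,\omega]\cup[\omega_+,\infty)$. With $Y=(W/\varrho)^{1/2}$,
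$$
R(w):=W^{1/2}(G(w)^{-1}-W)^{-1}W^{1/2}=Y\frac{w^2}{w^2-\mathcal M^2}\,Y .
$$
Define $B(\Omega^2)=R(\omega+\Omega)+R(\omega-\Omega)$. Then (\ref{lau}) holds, with $M$ replaced by $\frac2\omega\int\varrho u^2$. Hence Lemma~\ref{l7} holds as well.

Let $(v_1,v_2)\ne0$ solve (\ref{mx}) with $\Omega\notin\R$. Then $h=W^{1/2}(v_1+v_2)$ is nonzero and $B(\Omega^2)h=h$. Let $\rho$ be the spectral measure of $\mathcal M$ at $Yh$. Partial fractions give
$$
\la B(z)h,h\ra-\|h\|^2=-\int\frac{\varepsilon-3W}{\varrho}|h|^2\,dx-\sum_\pm\int\frac{(k\pm\omega)\,k\,d\rho(k)}{(k\pm\omega)^2-z}.
$$
The first integral is positive by (\ref{hyp}). Since $\omega_+\ge2\omega$, the numbers $k\pm\omega$ lie in $[-\omega,0]\cup[\omega,\infty)$. The isolated value $0$ contributes nothing. So Lemma~\ref{l1} applies with $m=\omega$ and shows that $\Omega^2$ is real. At a point of convexity $B(0)\le1$, and the same lemma excludes $\Omega^2<0$.

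It remains to prove existence. The proof of the second part of Lemma~\ref{l5} applies to $\mathcal H$ with $v=\varepsilon^{1/2}\zeta_\alpha\Psi$, where $-\Psi''=\omega_-^2\varepsilon\Psi$. It gives $d(w)\le C(w-\omega_-)^{3/2}$. Integrating the stationary equation over unit intervals gives
$$\|u\|_\infty\le C(\|u\|_4+\|u\|_4^3).$$
So we may take $\omega_1\le\omega_+/2$ so close to $\omega_-$ that all ground states with $\omega\le\omega_1$ satisfy (\ref{hyp}).

For $0<c<d(\omega_1)/(\omega_1-\omega_-)$, the function $d(w)-c(w-\omega_-)$ has a negative minimum on $[\omega_-,\omega_1]$. It is attained at an interior point, which is a point of convexity. These points form a set of positive measure, as in the proof of Theorem~\ref{t2}. \eproof

As an example, take alternating layers of equal optical thickness $l$ whose refractive indices have ratio $r>1$. The first gap is given by $|\cos\omega l|<(r-1)/(r+1)$, with $0<\omega l<\pi$. Hence $\omega_+>2\omega_-$ exactly when $r>3$. Every such stack with a defocusing Kerr coefficient carries spectrally stable gap solitons.

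Two questions remain open. The first is whether the solitons of Theorem~\ref{t4} are orbitally stable for all time; nonlinear resonances between modes of opposite energy may prevent this. The second is to find sufficient conditions for stability in the focusing case, where the inequality $L_+\ge L_-$ is reversed.

\end{document}
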